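# A double-counting proof of the Lebesgue inequality for the Weak Chebyshev Greedy Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Garrigós's Lebesgue-type inequality for the Weak Chebyshev Greedy Algorithm. It works under the original hypotheses and lowers the bound on the number of iterations by a factor of at least 16. The proof charges each iteration to the terms of the sparse approximant that the algorithm is about to select, and then exchanges two sums. A weighted version removes the logarithmic factor and the unconditionality hypothesis, under a mild condition on the smoothness function. In particular, $O(N)$ iterations give near-best $N$-term trigonometric approximation in $L_p$ for $2\le p<\infty$.

## 1. Setting and results

### The algorithm

Let $X$ be a real or complex Banach space in which every $f\ne0$ has a unique norming functional $F_f$, meaning that $\|F_f\|=1$ and $F_f(f)=\|f\|$. Every uniformly smooth space has this property. Let $\{\varphi_i\}$ be a dictionary, that is, a family of nonzero vectors with dense span. It need not be normalized. Write $\Sigma_N$ for the set of linear combinations of at most $N$ of the $\varphi_i$, and put $\sigma_N(x)=\operatorname{dist}(x,\Sigma_N)$.

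Fix $\tau\in(0,1]$. Given $x\in X$, Temlyakov's Weak Chebyshev Greedy Algorithm (WCGA) [T01] starts from $\Gamma_0=\emptyset$, $g_0=0$ and $x_0=x$. If $x_n\neq0$, it chooses an index $i_{n+1}$ with
$$|F_{x_n}(\varphi_{i_{n+1}})|\ge\tau\sup_i|F_{x_n}(\varphi_i)|.$$
It sets $\Gamma_{n+1}=\Gamma_n\cup\{i_{n+1}\}$, takes a best approximation $g_{n+1}$ to $x$ from $\operatorname{span}\{\varphi_i:i\in\Gamma_{n+1}\}$, and puts $x_{n+1}=x-g_{n+1}$. If $x_n=0$, all later residuals are $0$. The norms $\|x_n\|$ are nonincreasing.

### The hypotheses

Fix integers $1\le N<D$. Let $Q$ be positive and nondecreasing on $(0,\infty)$, with $Q(0)=0$. Let $H$ be a positive nondecreasing sequence. The three hypotheses of [G] are

$$\operatorname{dist}(f,\operatorname{span}\{\varphi_i\})\le\|f\|\bigl(1-Q(|F_f(\varphi_i)|)\bigr)\quad\text{for all } f\ne0\text{ and all } i,\tag{D}$$

$$\Bigl\|\sum_{j\in A}a_j\varphi_j\Bigr\|\le k_N\Bigl\|\sum_{j\in B}a_j\varphi_j\Bigr\|,\tag{A2}$$

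$$\sum_{j\in A}|a_j|\le H(|A|)\Bigl\|\sum_{j\in B}a_j\varphi_j\Bigr\|.\tag{A3}$$

The last two are required for all scalars $a_j$ and all $A\subset B$ with $1\le|A|\le N$ and $|B|<D$. Taking $A=B$ shows that $k_N\ge1$.

Fix $\lambda>1$ and $0<\theta\le\frac{\lambda-1}{\lambda+1}$, and define
$$G(k)=\Bigl[Q\Bigl(\frac{\tau\theta}{2H(k)}\Bigr)\Bigr]^{-1}.$$
As in [G], **we assume throughout that $G(k)/k$ is nondecreasing.** The choice made in [G] is $\theta=1-\lambda^{-1/2}$. It is admissible because $2\sqrt\lambda\le1+\lambda$.

### Previous results

The following is the main theorem of [G].

**Theorem G (Garrigós).** *Assume (D), (A2) and (A3). Take $\theta=1-\lambda^{-1/2}$ and put*
$$\phi(N)=8\ln\Bigl[\frac{8(1+\lambda)k_N}{\sqrt\lambda-1}\Bigr]\,G(2N).$$
*If $N+\phi(N)<D$, then $\|x_{\lfloor\phi(N)\rfloor}\|\le\lambda\|x-\Phi\|$ for all $x\in X$ and $\Phi\in\Sigma_N$.*

The method behind it originates with Zhang [Z], who treated orthogonal matching pursuit under the restricted isometry property. Livshitz and Temlyakov [LT] and Temlyakov [T14, Theorem 2.8] extended it to Banach spaces, with $Q$ and $H$ of power type. Dilworth, Garrigós, Hernández, Kutzarova and Temlyakov [DGHKT] introduced the power-type form of (D).

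These proofs share one scheme, which in [G] has four parts:

1. Prove a decay inequality with additive error terms.
2. Choose optimal subsets of the support of $\Phi$ of sizes at most $1,2,4,\dots$, and iterate the inequality along them up to a stopping index.
3. Tune the parameters so that either the residual is small or many indices of the support have been found.
4. Restart on the remaining support, and add up the lengths of all the rounds.

Cohen, Dahmen and DeVore [CDD] gave a structurally simpler proof for Hilbert spaces under a restricted isometry hypothesis. It retains the decay inequality and uses an induction over sparsity levels with two cases. It does not cover Theorem G. I know of no earlier proof of Theorem G other than the one in [G].

### What is new

The main contribution is the proof of the following theorem, which needs none of the four parts above.

**Theorem 1.** *Assume (D), (A2) and (A3), and let*
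$$m=\Bigl\lfloor\Bigl(1+\ln\frac{2k_N}{\theta}\Bigr)G(N)\Bigr\rfloor.$$
*If $N+m<D$, then $\|x_m\|\le\lambda\|x-\Phi\|$ for all $x\in X$ and $\Phi\in\Sigma_N$.*

**Theorem 1 contains Theorem G.** For $\theta=1-\lambda^{-1/2}$ we have
$$\frac{2ek_N}{\theta}=\frac{2e\sqrt\lambda\,k_N}{\sqrt\lambda-1}\le\frac{8(1+\lambda)k_N}{\sqrt\lambda-1},\qquad G(N)\le\tfrac12G(2N).$$
Hence $m\le\phi(N)/16$. So $N+\phi(N)<D$ implies $N+m<D$, and $\|x_{\lfloor\phi(N)\rfloor}\|\le\|x_m\|$.

The same method gives a second result, which to my knowledge is also new. It is not needed for Theorem 1.

**Theorem 2.** *Assume (D) and (A3), and suppose that $Q(t)/t$ is nondecreasing. Let $m=\lfloor2G(N)\rfloor$. If $N+m<D$, then $\|x_m\|\le\lambda\|x-\Phi\|$ for all $x\in X$ and $\Phi\in\Sigma_N$.*

Here both (A2) and the logarithm have disappeared. The extra condition holds for every convex $Q$, and for the functions $Q$ used in the applications in [G]. Section 4 applies Theorem 2 to a question of Temlyakov on the trigonometric system.

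## 2. Proof of Theorem 1

Let $\Phi=\sum_{j\in T}a_j\varphi_j$ with $|T|\le N$, and write $\Phi_A=\sum_{j\in A}a_j\varphi_j$ for $A\subset T$. Suppose, for a contradiction, that $\|x_m\|>\lambda\|x-\Phi\|$. Then $x_n\ne0$ and $\|x-\Phi\|\le\|x_n\|/\lambda$ for $0\le n\le m$. For these $n$, put
$$T_n=T\setminus\Gamma_n,\qquad u_n=\Bigl(1+\frac1\lambda\Bigr)\|x_n\|,\qquad \mu_n=\sup_i|F_{x_n}(\varphi_i)|,\qquad \delta_n=1-\frac{\|x_{n+1}\|}{\|x_n\|}.$$
Thus $T_n$ is the part of the support not yet selected, and $\delta_n\in[0,1]$ is the relative decrease of the residual.

**Three standard estimates.** Since $\|x_{n+1}\|\le\operatorname{dist}(x_n,\operatorname{span}\{\varphi_{i_{n+1}}\})$, the greedy choice and (D) give
$$\delta_n\ge Q(\tau\mu_n).\tag{1}$$

The distance from $x_n$ to $\operatorname{span}\{\varphi_i:i\in\Gamma_n\}$ equals $\|x_n\|$. By Hahn–Banach, some norming functional of $x_n$ vanishes on this span, and by uniqueness it is $F_{x_n}$. Therefore
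$$|F_{x_n}(\Phi_{T_n})|=|F_{x_n}(\Phi-g_n)|\ge\|x_n\|-\|x-\Phi\|\ge\theta u_n.\tag{2}$$

The vector $\Phi-g_n$ has norm at most $u_n$. It involves at most $N+m<D$ dictionary elements, and its coefficient at each $j\in T_n$ is $a_j$. So (A2) and (A3) give, respectively,
$$\|\Phi_A\|\le k_Nu_n\quad\text{and}\quad\sum_{j\in A}|a_j|\le H(|A|)\,u_n\qquad\text{for }\emptyset\ne A\subset T_n.\tag{3}$$

**Looking ahead.** For $j\in T$, let $t_j$ be the last time $n\le m$ at which $j\in T_n$. Thus $T_n=\{j\in T:t_j\ge n\}$. Put $K=2k_N/\theta>1$ and
$$A_n=\{j\in T_n:\ u_{t_j}\ge u_n/K\},\qquad B_n=T_n\setminus A_n.$$
So $B_n$ consists of the indices that are still unselected after the residual has dropped by a further factor of more than $K$.

If $B_n\neq\emptyset$, let $s=\min_{j\in B_n}t_j$. Then $B_n\subset T_s$ and $u_s<u_n/K$. Applying (3) *at time $s$* gives
$$\|\Phi_{B_n}\|\le k_Nu_s\le\theta u_n/2.$$
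The bound $\|\Phi_{B_n}\|\le\theta u_n/2$ also holds if $B_n=\emptyset$. By (2), the set $A_n$ is therefore nonempty, and by (2) and (3),
$$\theta u_n/2\le|F_{x_n}(\Phi_{A_n})|\le\mu_n\sum_{j\in A_n}|a_j|\le\mu_nH(|A_n|)\,u_n.$$
Now (1) gives $\delta_n\ge1/G(|A_n|)$. Since $G(k)/k$ is nondecreasing,
$$|A_n|\,\delta_n\ge\frac{N}{G(N)}\qquad(0\le n\le m).\tag{4}$$

**Double counting.** Fix $j\in T$. The times $n$ with $j\in A_n$ form an interval $b\le n\le t_j$, where $u_b\le Ku_{t_j}$. We have $\delta_{t_j}\le1$, and $\delta_n\le\ln(u_n/u_{n+1})$ for $n<t_j$. Hence
$$\sum_{n:\,j\in A_n}\delta_n\le1+\ln\frac{u_b}{u_{t_j}}\le1+\ln K.$$
Summing (4) over $n$ and exchanging the sums, we obtain
$$(m+1)\frac{N}{G(N)}\le\sum_{n=0}^m|A_n|\,\delta_n=\sum_{j\in T}\ \sum_{n:\,j\in A_n}\delta_n\le N(1+\ln K).$$
Thus $m+1\le(1+\ln K)G(N)$, which contradicts the definition of $m$. ∎

**Remarks.**

(a) Estimates (1)–(3), and the splitting of $\Phi_{T_n}$ into a main part and a small tail, also appear in the earlier proofs [LT, T14, DGHKT, G]. The new step is to let the later iterations of the algorithm choose the splitting. This is what makes the double counting possible.

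(b) Hypotheses (A2) and (A3) enter only through (3). So it suffices to assume them for sets $A\subset T$ and for scalars that agree on $A$ with the coefficients of $\Phi$. This recovers the version for an individual $\Phi$ noted in [T14, G].

## 3. Proof of Theorem 2

We replace the cutoff defining $A_n$ by the weights $u_{t_j}/u_n$.

Suppose again that $\|x_m\|>\lambda\|x-\Phi\|$, now with $m=\lfloor2G(N)\rfloor$. Define $T_n,u_n,\mu_n,\delta_n$ and $t_j$ as before. Estimates (1) and (2) and the second half of (3) did not use (A2), so they still hold. By (2), $T_n$ is nonempty. Hence
$$p_n:=\sum_{j\in T_n}\frac{u_{t_j}}{u_n}\in(0,N].$$

**One step.** Fix $n\le m$ and let $k=\lceil p_n\rceil$, so that $1\le k\le N$. List $T_n$ as $j_1,j_2,\dots$ in order of nondecreasing $t_j$. The weights $v_\ell=u_{t_{j_\ell}}/u_n$ satisfy $1\ge v_1\ge v_2\ge\cdots$ and sum to $p_n$.

Cut the list into consecutive blocks of length $k$, the last possibly shorter. This blocking device is familiar from compressed sensing [CRT], where indices are ordered by coefficient size. Here they are ordered by selection time.

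The block starting at $j_\ell$ lies in $T_s$ with $s=t_{j_\ell}$. By (3) at time $s$, the sum of $|a_j|$ over this block is at most $H(k)v_\ell u_n$. For $i\ge1$, the weight $v_{ik+1}$ is at most the average of the $k$ weights $v_{(i-1)k+2},\dots,v_{ik+1}$. Therefore
$$v_1+v_{k+1}+v_{2k+1}+\cdots\le v_1+\frac{p_n-v_1}{k}\le\frac{k-1+p_n}{k}\le\frac{2p_n}{k}.$$
Together with (2), this gives
$$\theta u_n\le\mu_n\sum_{j\in T_n}|a_j|\le\mu_n\,\frac{2p_n}{k}\,H(k)\,u_n.$$
Since $k/p_n\ge1$ and $Q(t)/t$ is nondecreasing, (1) yields
$$\delta_n\ge Q\Bigl(\frac{k}{p_n}\cdot\frac{\tau\theta}{2H(k)}\Bigr)\ge\frac{k}{p_nG(k)}\ge\frac{N}{p_nG(N)}.\tag{5}$$

**Double counting.** For $n<m$,
$$\frac{\delta_n}{u_n}=\frac{u_n-u_{n+1}}{u_n^2}\le\frac1{u_{n+1}}-\frac1{u_n}.$$
So, for each $j\in T$,
$$\sum_{n=0}^{t_j}\frac{u_{t_j}}{u_n}\,\delta_n\le\delta_{t_j}+u_{t_j}\Bigl(\frac1{u_{t_j}}-\frac1{u_0}\Bigr)\le2.$$
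By (5),
$$(m+1)\frac{N}{G(N)}\le\sum_{n=0}^mp_n\delta_n=\sum_{j\in T}\sum_{n=0}^{t_j}\frac{u_{t_j}}{u_n}\,\delta_n\le2N.$$
Thus $m+1\le2G(N)$, a contradiction. ∎

## 4. The trigonometric system

For the trigonometric system in $L_p$, Temlyakov [T14, §4] proved that $\|x_m\|_p\le C\sigma_N(x)$ after $O(N\ln(N+1))$ iterations when $p\ge2$. For $1<p<2$ his bound is $O(N^{p'-1}\ln(N+1))$, where $p'=p/(p-1)$. Theorem 2 removes both logarithms.

**Corollary 3.** *Let $1<p<\infty$ and $\lambda>1$. Give $\mathbb T^d$ its probability measure, and let the dictionary be the real or complex trigonometric system normalized in $L_p(\mathbb T^d)$. There is $C=C(p,d,\tau,\lambda)$ such that, for all $x\in L_p$ and $N\ge1$,*
$$\|x_m\|_p\le\lambda\,\sigma_N(x)\qquad\text{whenever}\qquad m\ge C\,N^{\max\{1,\;p'-1\}}.$$

*Proof.* We check (D) and (A3) in the standard way, as in [T14, DGHKT]. Let $q=\min\{p,2\}$. The modulus of smoothness
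$$\rho(t)=\sup_{\|f\|=\|g\|=1}\tfrac12\bigl(\|f+tg\|+\|f-tg\|\bigr)-1$$
of $L_p$ satisfies the classical bound $\rho(t)\le\gamma t^q$ for $t\ge0$, with $\gamma=\gamma(p)$; see, for example, [T14, §4].

Let $\|f\|=1$ and $s=|F_f(\varphi_i)|$. Choose $|\nu|=1$ with $F_f(\nu\varphi_i)=s$. For $t\ge0$ we have $\|f+t\nu\varphi_i\|\ge1+ts$, so
$$\|f-t\nu\varphi_i\|\le2+2\rho(t)-\|f+t\nu\varphi_i\|\le1-ts+2\gamma t^q.$$
Minimizing over $t$ gives (D) with $Q(s)=c_ps^{q'}$ for some $c_p>0$.

The Hausdorff–Young–Riesz inequality [Zy, Ch. XII, §2] states that the coefficients of $f$ in an orthonormal system bounded by $M$ have $\ell_{q'}$ norm at most $M^{2/q-1}\|f\|_q$, for $1<q\le2$. Here we may take $M=2^{d/2}$. Normalizing the system in $L_p$ multiplies each coefficient by at most $M$. Since $\|f\|_q\le\|f\|_p$, Hölder's inequality gives (A3) with $H(k)=(M^2k)^{1/q}$, for all $N<D$.

Take $\theta=(\lambda-1)/(\lambda+1)$. Then $G(k)$ is a constant multiple of $k^{q'-1}$, and $q'-1=\max\{1,p'-1\}$. Both $G(k)/k$ and $Q(t)/t$ are nondecreasing. Apply Theorem 2 and take the infimum over $\Phi\in\Sigma_N$. ∎

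For $p\ge2$, this answers Temlyakov's question whether the factor $\ln(N+1)$ can be removed ([T03, Open Problem 7.1], as formulated in the introduction of [T14]). It also answers the question in the introduction of [DGHKT] whether any dictionary in $L_p$, $p>2$, admits a Lebesgue inequality for the WCGA with $O(N)$ iterations.

## References

[CDD] A. Cohen, W. Dahmen, R. DeVore, *Orthogonal matching pursuit under the restricted isometry property*, Constr. Approx. 45 (2017), 113–127; arXiv:1506.04779.

[CRT] E. Candès, J. Romberg, T. Tao, *Stable signal recovery from incomplete and inaccurate measurements*, Comm. Pure Appl. Math. 59 (2006), 1207–1223.

[DGHKT] S. Dilworth, G. Garrigós, E. Hernández, D. Kutzarova, V. Temlyakov, *Lebesgue-type inequalities in greedy approximation*, J. Funct. Anal. 280 (2021), 108885; arXiv:1909.13536.

[G] G. Garrigós, *The Weak Chebyshev Greedy Algorithm (WCGA) in $L^p(\log L)^\alpha$ spaces*, arXiv:2209.05404 (2022).

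[LT] E. Livshitz, V. Temlyakov, *Sparse approximation and recovery by greedy algorithms*, IEEE Trans. Inform. Theory 60 (2014), 3989–4000; arXiv:1303.3595.

[T01] V. Temlyakov, *Greedy algorithms in Banach spaces*, Adv. Comput. Math. 14 (2001), 277–292.

[T03] V. Temlyakov, *Nonlinear methods of approximation*, Found. Comput. Math. 3 (2003), 33–107.

[T14] V. Temlyakov, *Sparse approximation and recovery by greedy algorithms in Banach spaces*, Forum Math. Sigma 2 (2014), e12; arXiv:1303.6811.

[Z] T. Zhang, *Sparse recovery with orthogonal matching pursuit under RIP*, IEEE Trans. Inform. Theory 57 (2011), 6215–6221; arXiv:1005.2249.

[Zy] A. Zygmund, *Trigonometric Series*, Vol. II, 2nd ed., Cambridge University Press, 1959.
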